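\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\End{\operatorname{End}}
\newcommand\Tube{\operatorname{Tube}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\id{\mathrm{id}}

\title[Order two objects in generalized Haagerup categories]
{Invertible objects of order two in generalized Haagerup categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grossman and Izumi proved that a generalized Haagerup category has at most four invertible objects of order dividing two, provided that $1\oplus X$ admits a $Q$-system for every non-invertible simple object $X$. We give a short proof by counting multiplicities in the Drinfeld center. The proof uses neither the polynomial equations for these categories nor the $Q$-systems, so the bound holds for every unitary generalized Haagerup category.
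\end{abstract}

\maketitle

\section{Introduction}

The Haagerup subfactor \cite{AH99} was the first finite depth subfactor with no known origin in groups or quantum groups. One of its even parts is a unitary fusion category generated by the group $G=\Z_3$ of invertible objects and a simple object $X$, subject to
$$g\otimes X\cong X\otimes g^{-1},\qquad X\otimes X\cong 1\oplus\bigoplus_{g\in G}g\otimes X.$$
Izumi rebuilt this category from endomorphisms of a Cuntz algebra, and extended the method first to abelian groups of odd order \cite{Izu01} and then to all finite abelian groups \cite{Izu18}. The resulting generalized Haagerup categories are classified by the solutions of a system of polynomial equations. When $1\oplus X$ carries a $Q$-system, one obtains a generalized Haagerup subfactor.

It is not known which groups occur. Evans and Gannon solved the equations for several small odd cyclic groups \cite{EG11}. Fusion categories with the above rules, not known in general to be unitary, have recently been constructed for all odd cyclic groups \cite{Hua26,GSY26}. Among groups of even order there are examples for $\Z_2\times\Z_2$ \cite{Izu18} and for $\Z_4\times\Z_2$, the latter leading to the Asaeda--Haagerup subfactor \cite{GIS18}.

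Grossman and Izumi showed that a third cyclic factor of even order is impossible if $1\oplus(g\otimes X)$ admits a $Q$-system for every $g\in G$ \cite[Theorem 1.1]{GI22}. We give a short proof of their theorem, which also removes this hypothesis. As in their paper, all categories are unitary.

\begin{theorem}\label{main}
Suppose that a generalized Haagerup category has $G$ as its group of invertible objects, and write $G_2=\{g\in G;\;2g=0\}\cong(\Z_2)^m$. Then $m\leq 2$.
\end{theorem}

In particular, the bound applies to all generalized Haagerup subfactors. The two even examples above show that it is sharp.

The proof in \cite[Section 3]{GI22} begins with a Cuntz algebra calculation showing that certain corners of the tube algebra are abelian. It then uses the polynomial equations and the $Q$-systems to lift $G_2$ to the Drinfeld center, and to determine every simple object of the center with an invertible summand. The bound comes from comparing the dimensions of what remains of the tube algebra.

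We keep two ideas from that proof: cutting the tube algebra by characters of $G$, and comparing its corners for different cosets of $2G$. The difference is that we compare all pairs of cosets at once, through a sum of squares whose value is fixed by the fusion rules. Every term is nonnegative, so rough information about a few objects of the center is enough. No half-braiding has to be computed and no corner has to be shown to be abelian. Nor do we need to know whether an element of $G_2$ lifts to the center, since it contributes enough to the sum in either case.

Constraining the center through the multiplicities of the forgetful functor is a well-established technique; see \cite{Ost15,MW17}, and \cite{EIP25} for quadratic categories. The dimension calculation at the end of Lemma \ref{split} is an instance of Ostrik's formal codegree formula, which was applied to quadratic categories in this way in \cite[Section 2.1]{Izu18}. A splitting similar to the one in that lemma appears for near-group categories in \cite[Section 3]{SWY26}.

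Section \ref{prelim} recalls the standard facts that we use, and Section \ref{restrict} contains the proof.

\section{Preliminaries}\label{prelim}

\subsection{Fusion categories and the Drinfeld center}
We realize a unitary fusion category $\cC$ as a full subcategory of $\End(M)$ for a type III factor $M$ (see \cite{BKLR15}). The tensor product is composition, and the morphism spaces are
$$(\xi,\eta)=\{t\in M;\;t\xi(x)=\eta(x)t\text{ for all }x\in M\}.$$
Let $\Irr(\cC)$ be a set of representatives of the simple objects, containing $\id$. We write $d(\xi)$ for the dimension of $\xi$, and put $\Lambda=\sum_{\xi\in\Irr(\cC)}d(\xi)^2$.

An object $Y$ of the Drinfeld center $\cZ(\cC)$ is an object $\cF(Y)$ of $\cC$ together with a half-braiding. The center is a fusion category, and the forgetful functor $\cF$ is monoidal and preserves dimensions \cite{Mug03}. For $Y\in\Irr(\cZ(\cC))$ and $\xi\in\Irr(\cC)$, we put
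$$N_Y(\xi)=\dim(\xi,\cF(Y)).$$

\subsection{The tube algebra}
For $\xi,\eta\in\Irr(\cC)$, let
$$\cA_{\xi,\eta}=\bigoplus_{\zeta\in\Irr(\cC)}(\xi\zeta,\zeta\eta),\qquad \cA_\xi=\cA_{\xi,\xi},\qquad \Tube\cC=\bigoplus_{\xi,\eta}\cA_{\xi,\eta}.$$
We write $(\xi\;\zeta|x|\zeta\;\eta)$ for the element of $\cA_{\xi,\eta}$ given by $x\in(\xi\zeta,\zeta\eta)$, and abbreviate $\id$ to $0$ in labels. The product is
\begin{equation}\label{product}
(\xi\;\zeta|x|\zeta\;\eta)(\xi'\;\zeta'|y|\zeta'\;\eta')
=\delta_{\eta,\xi'}\sum_{\nu,t}(\xi\;\nu|t^*\zeta(y)x\xi(t)|\nu\;\eta'),
\end{equation}
where $\nu$ runs over $\Irr(\cC)$ and $t$ over an orthonormal basis of $(\nu,\zeta\zeta')$. If $\zeta\zeta'$ is itself a member of $\Irr(\cC)$, there is only one term, and we may take $t=1$. The elements $1_\xi=(\xi\;0|1|0\;\xi)$ are orthogonal idempotents, and $\cA_{\xi,\eta}=1_\xi(\Tube\cC)1_\eta$.

We need the following general result, valid for every unitary fusion category.

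\begin{theorem}[{\cite[Theorem 4.10]{Izu00}}]\label{tube}
The algebra $\Tube\cC$ is a direct sum of full matrix algebras $z(Y)\Tube\cC$, with minimal central projections $z(Y)$ indexed by $Y\in\Irr(\cZ(\cC))$. Moreover:
\begin{itemize}
\item[(1)] The matrix $z(Y)1_\xi$ has rank $N_Y(\xi)$.
\item[(2)] If $N_Y(\id)=1$, then the coefficient of $1_0$ in $z(Y)1_0$ is $d(Y)/\Lambda$.
\end{itemize}
\end{theorem}

Both statements are read off from the matrix units constructed in \cite{Izu00}. For (2), if $\cE$ is the half-braiding of $Y$ and $r\in(\id,\cF(Y))$ is an isometry, the relevant matrix unit is
$$z(Y)1_0=\frac{d(Y)}{\Lambda}\sum_{\zeta\in\Irr(\cC)}d(\zeta)\,(0\;\zeta|\zeta(r^*)\cE(\zeta)r|\zeta\;0),$$
and $\cE(\id)=1$. Part (2) also follows from \cite[Theorem 2.13]{Ost15}. By (1), the ideal $z(Y)\cA_\xi$ of $\cA_\xi$ is a full matrix algebra of size $N_Y(\xi)$, and
\begin{equation}\label{blocks}
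\dim z(Y)\cA_{\xi,\eta}=N_Y(\xi)N_Y(\eta).
\end{equation}

\subsection{Generalized Haagerup categories}
Let $G$ be a finite abelian group, written additively. A generalized Haagerup category for $G$ has $2|G|$ simple objects, namely the invertible objects $\alpha_g$ and the objects ${}_g\rho=\alpha_g\rho$ for $g\in G$. They obey the fusion rules of the introduction, so that
\begin{equation}\label{fusion}
\rho^2\cong\id\oplus\bigoplus_{g\in G}{}_g\rho.
\end{equation}
The definition also requires two cohomology classes $\mathfrak{c}^{0,3}(\cC)$ and $\mathfrak{c}^{1,2}(\cC)$ to vanish \cite[Definition 2.7]{Izu18}. Their vanishing allows the representatives to be chosen so that
\begin{equation}\label{strict}
\alpha_g\alpha_h=\alpha_{g+h},\qquad \alpha_g\rho=\rho\alpha_{-g}
\end{equation}
hold as equalities of endomorphisms \cite[Section 3]{Izu18}. We fix such a choice, and use nothing about $\cC$ beyond Eq.~(\ref{fusion}) and Eq.~(\ref{strict}). In tube algebra labels, $g$ stands for $\alpha_g$.

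\section{The restriction on $G_2$}\label{restrict}

Let $\cC$ be a generalized Haagerup category for $G$, and put $n=|G|$ and $q=|G_2|$. The doubling map on $G$ has kernel $G_2$ and image $2G$. Hence $2G$ has $q$ cosets, and there are $q$ characters $\chi:G\to\{1,-1\}$, which we call real. Sums over $Y$ are taken over $\Irr(\cZ(\cC))$.

\begin{lemma}\label{squares}
For $g,h\in G$,
$$\sum_Y\big(N_Y({}_g\rho)-N_Y({}_h\rho)\big)^2=
\begin{cases}0,& g-h\in 2G,\\ 4q,& g-h\notin 2G.\end{cases}$$
\end{lemma}

\begin{proof}
By Eq.~(\ref{blocks}) and the fusion rules,
\begin{align*}
\sum_Y N_Y({}_g\rho)N_Y({}_h\rho)&=\dim\cA_{{}_g\rho,{}_h\rho}\\
&=\sum_{l\in G}\big(\dim(\alpha_{g-l}\rho,\alpha_{l+h}\rho)+\dim(\alpha_{g-l}\rho^2,\alpha_{l-h}\rho^2)\big)\\
&=\sum_{l\in G}\big(\delta_{2l,g-h}+\delta_{2l,g+h}+n\big).
\end{align*}
This is $n^2+2q$ if $g-h\in 2G$, and $n^2$ otherwise. Expanding the square gives the result.
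\end{proof}

In particular, $N_Y({}_g\rho)$ depends only on the coset $a=g+2G$, and we denote it by $N_Y(a)$. Let
$$v(Y)=\sum_{\{a,b\}}\big(N_Y(a)-N_Y(b)\big)^2\geq 0,$$
where the sum is over unordered pairs of distinct cosets of $2G$. Lemma \ref{squares} gives
\begin{equation}\label{total}
\sum_Y v(Y)=\binom{q}{2}\cdot 4q=q\cdot 2q(q-1).
\end{equation}

For $k\in G_2$ and $0\leq s\leq q$, we say that a simple object $Y$ has \emph{type $(k,s)$} if
$$\cF(Y)\cong\alpha_k\oplus\bigoplus_{g\in S}{}_g\rho,$$
where $S\subseteq G$ is a union of $s$ cosets of $2G$. In this case
\begin{equation}\label{value}
v(Y)=s(q-s).
\end{equation}

\begin{lemma}\label{split}
Let $k\in G_2$. There are $2q$ inequivalent simple objects $Y_{k,\chi}^{\pm}$ in $\cZ(\cC)$, indexed by a sign and a real character $\chi$, with the following properties.
\begin{itemize}
\item[(1)] The objects $Y_{k,\chi}^+$ and $Y_{k,\chi}^-$ have types $(k,s)$ and $(k,q-s)$, for some $s$ depending on $k$ and $\chi$.
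\item[(2)] If $k=0$ and $\chi$ is nontrivial, then $s=q/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $k=-k$, Eq.~(\ref{strict}) shows that $\alpha_k$ commutes with every $\zeta\in\Irr(\cC)$, and so $(\alpha_k\zeta,\zeta\alpha_k)=\C1$. Put
$$u_h=(k\;h|1|h\;k),\qquad w=(k\;\rho|1|\rho\;k).$$
By Eq.~(\ref{product}), the elements $u_h$ and $u_hw$ for $h\in G$ form a basis of $\cA_k$, and they satisfy $u_hu_l=u_{h+l}$ and $u_hw=wu_{-h}$. A real character satisfies $\chi(h)=\chi(-h)$, so the elements
$$p_\chi=\frac{1}{n}\sum_{h\in G}\chi(h)u_h$$
are mutually orthogonal central idempotents of $\cA_k$. The ideal $p_\chi\cA_k$ has basis $\{p_\chi,p_\chi w\}$. Being two-dimensional, it is the sum of two one-dimensional simple summands of $\cA_k$. Thus
\begin{equation}\label{two}
p_\chi=z(Y^+_{k,\chi})1_k+z(Y^-_{k,\chi})1_k,\qquad N_{Y^\pm_{k,\chi}}(\alpha_k)=1,
\end{equation}
for two inequivalent simple objects $Y^\pm_{k,\chi}$. Different characters give different objects, because the $p_\chi$ are orthogonal.

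(1) Write $Y^\pm=Y^\pm_{k,\chi}$, and let $\eta\in\Irr(\cC)$. We have
$$u_h\,(k\;\zeta|x|\zeta\;\eta)=(k\;\;\alpha_h\zeta|\alpha_h(x)|\alpha_h\zeta\;\;\eta),$$
so $u_h$ carries the summand of $\cA_{k,\eta}$ labeled by $\zeta$ bijectively onto the one labeled by $\alpha_h\zeta$. The labels form two free $G$-orbits, represented by $\id$ and $\rho$. Therefore $\cA_{k,\eta}$ is a multiple of the regular representation of $G$, with multiplicity $\dim(\alpha_k,\eta)+\dim(\alpha_k\rho,\rho\eta)$. This multiplicity is the dimension of $p_\chi\cA_{k,\eta}$. From Eq.~(\ref{blocks}), Eq.~(\ref{two}) and Frobenius reciprocity, we obtain
$$N_{Y^+}(\eta)+N_{Y^-}(\eta)=\dim p_\chi\cA_{k,\eta}=\dim(\alpha_k,\eta)+\dim(\alpha_k\rho^2,\eta).$$
In other words,
$$\cF(Y^+)\oplus\cF(Y^-)\cong\alpha_k\oplus\alpha_k\rho^2\cong\alpha_k\oplus\alpha_k\oplus\bigoplus_{g\in G}{}_g\rho.$$
Each of $\cF(Y^\pm)$ contains $\alpha_k$ once, and each ${}_g\rho$ occurs in exactly one of them. Which one depends only on $g+2G$, by Lemma \ref{squares}. This proves (1).

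(2) For $k=0$, Eq.~(\ref{product}) and Eq.~(\ref{fusion}) give $w^2=1_0+\sum_{g\in G}u_gw$. If $\chi$ is nontrivial, then $p_\chi\sum_{g\in G}u_g=0$, and hence $(p_\chi w)^2=p_\chi$. The two idempotents on the right of Eq.~(\ref{two}) are therefore $\frac12(p_\chi\pm p_\chi w)$. In both of them the coefficient of $1_0$ is $1/(2n)$, so $d(Y^+)=d(Y^-)$ by Theorem \ref{tube}(2). As all the ${}_g\rho$ have the same dimension, it follows that $s=q-s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $q>4$. For $k\in G_2$, let $V_k$ be the sum of $v(Y)$ over all simple objects $Y$ having type $(k,s)$ for some $s$. These sets of objects are disjoint for different $k$.

If $\alpha_k$ has a half-braiding, it lifts to an invertible object $K$ of $\cZ(\cC)$. By Lemma \ref{split}(2), the objects $K\otimes Y^\pm_{0,\chi}$ with $\chi$ nontrivial are $2(q-1)$ inequivalent simple objects of type $(k,q/2)$. Eq.~(\ref{value}) then gives
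$$V_k\geq 2(q-1)\cdot\frac{q^2}{4}>2q(q-1).$$

If $\alpha_k$ has no half-braiding, there is no object of type $(k,0)$. By Lemma \ref{split}(1), each of the $2q$ objects $Y^\pm_{k,\chi}$ then has type $(k,s)$ with $1\leq s\leq q-1$. For such $s$ we have $s(q-s)\geq q-1$, and so
$$V_k\geq 2q(q-1).$$

The first case occurs at least for $k=0$. Summing over the $q$ elements of $G_2$, we get
$$\sum_Y v(Y)\geq\sum_{k\in G_2}V_k>q\cdot 2q(q-1),$$
which contradicts Eq.~(\ref{total}). Hence $2^m=q\leq 4$.
\end{proof}

\begin{remark}
Under the $Q$-system hypothesis of \cite{GI22}, every $\alpha_k$ with $k\in G_2$ has a half-braiding, and the objects in the first case above are those denoted there by $k\widetilde{\varphi_{\chi,\pm}}$. The second case is what allows us to do without this information.
\end{remark}

\end{document}
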